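\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{Tate twists of Hodge structures of K\"ahler origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C30, 32J27; Secondary 14K22}

\begin{abstract}
The general Hodge conjecture predicts that geometric Hodge structures remain geometric under Tate twists, as long as they remain effective. We prove that the corresponding statement for compact K\"ahler manifolds is false. There are a complex torus $X$ of dimension $7$ and a Hodge substructure $M \subset H^4(X,\bQ)$ such that $M(1)$ is effective, but is not a subquotient of the cohomology of any compact K\"ahler manifold. More generally, we attach a family of deformations to a polarizable Hodge structure. Up to Cartan powers and weight zero twists of CM-type, a general member of this family occurs in a K\"ahler manifold exactly when the original structure occurs in an abelian variety.
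\end{abstract}

\maketitle

\section{Introduction}

A rational Hodge structure $V$ is \emph{effective} if all of its Hodge types $(p,q)$ have $p,q \geq 0$. Its Tate twist $V(c)$ is obtained by lowering each type by $(c,c)$. One calls $V$ \emph{geometric} if it embeds in the cohomology of a smooth complex projective variety. We shall say that $V$ is of \emph{K\"ahler origin} if it is a subquotient of the cohomology of a compact K\"ahler manifold.

Grothendieck's general Hodge conjecture \cite{Grothendieck} amounts to the usual Hodge conjecture together with a statement in which no cycles appear: if $V$ is geometric and $V(c)$ is effective, then $V(c)$ is geometric. Abdulali \cite{AbdulaliCM} proved this statement for Hodge structures of CM-type, by realizing every effective one in an abelian variety. It follows, as Hazama \cite{Hazama} also showed, that for CM abelian varieties the usual conjecture implies the general one. A proof of the usual conjecture for these varieties has recently been given in \cite{OpenAI}; see Milne's report \cite{Milne}.

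Abdulali has carried the same method through for many abelian varieties which are not of CM-type (see \cite{AbdulaliIV} and its references). He also found its limit. Some effective twists of Hodge structures on abelian varieties occur in no abelian variety, and he proposed them as a test of the general Hodge conjecture \cite{AbdulaliIII}. One would like to know whether some other Hodge-theoretic construction realizes them, in the way that complex tori realize all effective Hodge structures of weight one.

We show here that there is no such construction in K\"ahler geometry. The Hodge structures attached to a polarizable Hodge group, with coefficients in a suitable CM-field, have natural deformations with constant Hodge numbers. Our main result (Theorem~\ref{bound}) is a lower bound for the weight in which a general deformation can be of K\"ahler origin. The bound is the one that holds in abelian varieties, and it is asymptotically attained (Theorem~\ref{equivalence}). Whenever it is finite and exceeds the Hodge level, we obtain an effective Tate twist of a Hodge structure on a complex torus which is not of K\"ahler origin (Theorem~\ref{counter}). The smallest of our examples has weight $2$, which is the least possible, and Hodge numbers $(8,24,8)$. It comes from $H^4$ of a torus of dimension $7$.

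Zucker \cite{Zucker} and Voisin \cite{Voisin2002} disproved the K\"ahler versions of the usual Hodge conjecture, by finding tori with too few subvarieties or coherent sheaves. The failure found here is of another kind, since it persists if every Hodge class is admitted as a correspondence. With that convention the usual Hodge conjecture is a tautology for K\"ahler manifolds, and the general one is still false. In particular, the implication of Abdulali and Hazama cannot be extended to all abelian varieties by realizing the twists in a way which also applies to complex tori. Our counterexamples are not polarizable, however, and we neither prove nor disprove the general Hodge conjecture for abelian varieties.

The proof rests on the fact that, in the absence of a polarization, the Hodge group may contain a noncompact torus which preserves the Hodge decomposition. By the theorem of Demailly and P\u{a}un \cite{DP} this torus preserves the K\"ahler cone, and so its growth on a K\"ahler class controls its growth on all of the cohomology. The estimate is modelled on the bounds for the action of a holomorphic map in terms of its dynamical degrees (Dinh \cite{Dinh}). The compatibility of the Hodge structure with the cup product was used to restrict K\"ahler manifolds by Voisin \cite{Voisin2008}. The representations which give Hodge structures of weight one were studied by Satake \cite{Satake}, Deligne \cite{Deligne} and Addington \cite{Addington}, and the use of an auxiliary CM-field follows Deligne. We end with several examples, among them Hodge structures of the kind found in \cite{AbdulaliIII}.

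\section{Hodge structures}

All Hodge structures are rational, and they are not assumed to be polarizable. For a Hodge structure $V$ of weight $n$, let $\Theta_V$ be the endomorphism of $V_{\bC}$ which acts on $V^{p,q}$ as $(p-q)/2$. Then $i\Theta_V$ is real, and $V$ is effective if and only if the eigenvalues of $\Theta_V$ lie in $[-n/2,n/2]$. An effective Hodge structure of weight one is $H^1$ of a complex torus, which is an abelian variety if the structure is polarizable.

The \emph{Hodge group} $\Hg(V)$ is the smallest $\bQ$-subgroup of $GL(V)$ whose real points contain the circle $\exp(i\bR\Theta_V)$. We use the same definition for a direct sum of Hodge structures of different weights. This group is connected, and it maps onto the Hodge group of any subquotient of $V$. It is reductive when $V$ is polarizable, but not in general.

Fix a polarizable Hodge structure $V_0$, for instance $H^1$ of an abelian variety. Let $G$ be the simply connected cover of the derived group of $\Hg(V_0)$, let $\fg$ be its Lie algebra, and let $\mu$ be the component of $\Theta_{V_0}$ in $\fg_{\bC}$. The eigenvalues of $\ad \mu$ are integers, $\mu$ has a nonzero component in each $\bQ$-simple factor of $\fg$, and $\exp(\pi i \ad\mu)$ is a Cartan involution of $\fg_{\bR}$. Thus $G_{\bR}$ is an inner form of a compact group. In particular each simple factor of $\fg$ is absolutely simple over a totally real field.

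Choose a maximal torus $T$ of $G_{\bC}$ with $\mu \in \Lie T$, and positive roots for which $\mu$ is dominant. Let $W$ be the Weyl group and $\Lambda^+$ the set of dominant weights. We write $\lambda^*$ for the highest weight of the dual of the representation with highest weight $\lambda$. The group $\Aut(\bC)$ acts on $\Lambda^+$ by conjugating representations. This action commutes with $\lambda \mapsto \lambda^*$. Since $G_{\bR}$ is an inner form of a compact group, complex conjugation acts as $\lambda \mapsto \lambda^*$.

For $\lambda \in \Lambda^+$ put
$$d(\lambda) = \langle \lambda + \lambda^*, \mu \rangle, \qquad \ell(\lambda) = \max_{\sigma \in \Aut(\bC)} d(\sigma\lambda).$$
The integer $d(\lambda)$ is the difference between the largest and the smallest eigenvalue of $\mu$ in the representation with highest weight $\lambda$. We call $\ell(\lambda)$ the \emph{level} of $\lambda$. Let
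$$\Omega = \{ \lambda \in \Lambda^+ : \ell(\lambda) \leq 1 \}, \qquad P = \text{the convex hull of } W\Omega .$$
The set $\Omega$ is finite, because $d$ is additive and nonnegative, and each fundamental weight has positive level. So $P$ is a $W$-invariant polytope containing $0$. It contains all the weights of any irreducible representation whose highest weight is in $\Omega$.

Every irreducible representation of $G_{\bC}$ has a model over one and the same CM-field. Indeed, $\Aut(\bC)$ acts on $\Lambda^+$ through the Galois group of a number field $E_0$, and complex conjugation is central in this group. Hence $E_0$ is totally real or CM. The obstruction to defining a fundamental representation over $E_0$ is a class in its Brauer group \cite{Tits}, and finitely many such classes are split by a cyclotomic extension. The other irreducible representations occur with multiplicity one in tensor products of the fundamental ones.

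We fix a CM-field $E \subset \bC$ with this property, enlarged if necessary so that it contains an imaginary quadratic field $K$. Let $V_\lambda$ be the representation over $E$ with highest weight $\lambda$. Then
$$V_\lambda \otimes_{\bQ} \bC = \bigoplus_{\tau \colon E \to \bC} V_\lambda^\tau, \qquad V_\lambda^\tau = V_\lambda \otimes_{E,\tau} \bC,$$
and $V_\lambda^\tau$ is irreducible, with highest weight a conjugate $\tau\lambda$ of $\lambda$.

By a \emph{Hodge structure of type $\lambda$} we mean a Hodge structure $N$ on the $\bQ$-vector space $V_\lambda$ such that $\Theta_N$ acts on each $V_\lambda^\tau$ as $\mu + c_\tau$, for some rational number $c_\tau$. A family $(c_\tau)$ defines such a structure of weight $n$ if and only if $c_{\bar\tau} = -c_\tau$, and the eigenvalues of $\mu + c_\tau + n/2$ on $V_\lambda^\tau$ are integers. The structures of type $0$ are the Hodge structures of CM-type which are one-dimensional over $E$. Any two structures of type $\lambda$ differ by the tensor product over $E$ with a structure of type $0$.

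\begin{lemma}
\label{typelemma}
Let $\lambda \in \Lambda^+$. There is an effective Hodge structure of type $\lambda$ and weight $n$ if and only if $n \geq \ell(\lambda)$. Any Hodge structure $N$ of type $\lambda$ is polarizable, and the derived group of $\Hg(N)$ is the image of $G$.
\end{lemma}

\begin{proof}
The eigenvalues of $\mu + c_\tau$ span an interval of length $d(\tau\lambda)$, so the condition on $n$ is necessary. Suppose it holds. For $\tau$ in a CM-type of $E$, choose $c_\tau$ so that the smallest eigenvalue of $\mu + c_\tau$ is $-n/2$, and put $c_{\bar\tau} = -c_\tau$. This defines an effective structure of weight $n$.

Let $U$ be the torus of elements $u$ of $E$ with $u \bar u = 1$, and let $G_1$ be the image of $G \times U$ in $GL(N)$. Then $\Hg(N) \subset G_1$. Since $U(\bR)$ is compact, conjugation by the Weil operator $\exp(\pi i \Theta_N)$ is a Cartan involution of $G_1$. Hence $N$ is polarizable \cite[1.1.15--1.1.18]{Deligne}.

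The image of $\fg$ in $\End N$ is, as a Hodge structure, a quotient of $\fg \subset \End V_0$. Its Hodge group is therefore the whole adjoint group of $G_1$. Thus $\Hg(N)$ maps onto this adjoint group, and its derived group is that of $G_1$.
\end{proof}

We now deform these structures. Let $G' = R_{K/\bQ}(G_K)$, with Lie algebra $\fg' = \fg \otimes K$. It acts $E$-linearly on each $V_\lambda$. We have
$$G'(\bR) = G(\bC), \qquad \fg'_{\bC} = \fg_{\bC} \times \fg_{\bC},$$
where the first factor corresponds to the given embedding of $K$ in $\bC$, and the second to its conjugate. For $N$ of type $\lambda$ and $g \in G(\bC)$, let $N^g$ be the Hodge structure on $V_\lambda$ obtained by transporting that of $N$ by the real linear automorphism $g$ of $V_\lambda \otimes_{\bQ} \bR$. It has the same weight and Hodge numbers as $N$, and on $V_\lambda^\tau$ we have
$$\Theta_{N^g} = \mu^g + c_\tau, \qquad \text{where} \quad \mu^g = \big(\Ad(g)\mu, \Ad(\bar g)\mu\big) \in \fg'_{\bC}.$$
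We say that $g$ is \emph{general} if $\mu^g$ does not lie in the complexification of any proper $\bQ$-subspace of $\fg'$.

\begin{lemma}
\label{general}
The elements of $G(\bC)$ which are not general lie in a countable union of proper real algebraic subsets. If $g$ is general and $N$ is of type $\lambda$, then $\Hg(N^g)$ is reductive, and its derived group is the image of $G'$.
\end{lemma}

\begin{proof}
Consider the smallest $\bQ$-subspace of $\fg'$ whose complexification contains $\mu^g$ for all $g$. It is stable under the Zariski dense group $G'(\bQ)$, so it is an ideal. The simple factors of $\fg$ are absolutely simple over totally real fields, so they remain simple after tensoring with $K$. Since $\mu$ has a nonzero component in each of them, the ideal is $\fg'$. Thus each of the countably many proper subspaces of $\fg'$ imposes a nontrivial real algebraic condition on $g$.

The group $\Hg(N^g)$ lies in the image of $G' \times U$. Project its Lie algebra to the image of $\fg'$. The result is a $\bQ$-subspace whose complexification contains the image of $\mu^g$. For general $g$ the projection is therefore surjective, and the second assertion follows.
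\end{proof}

In particular there are general elements arbitrarily close to the identity.

\begin{lemma}
\label{tori}
Suppose that $\lambda \in \Lambda^+$ is a sum of $r \geq 1$ elements of $W\Omega$.
\begin{enumerate}
\item There is a Hodge structure $N$ of type $\lambda$ and weight $r$ which embeds in the cohomology of an abelian variety, and such that every $N^g$ embeds in the cohomology of a complex torus.
\item If $N$ is any Hodge structure of type $\lambda$, then for all large $c$ the twist $N(-c)$ has these two embedding properties.
\end{enumerate}
\end{lemma}

\begin{proof}
For a weight $\nu$, let $\nu^+$ be the dominant weight in $W\nu$. By the theorem of Kumar \cite{Kumar} and Mathieu \cite{Mathieu}, formerly the PRV conjecture, $V_{(\nu+\nu')^+}$ occurs in $V_{\nu^+} \otimes_E V_{(\nu')^+}$ for any two weights $\nu$ and $\nu'$. By induction there are $\alpha_1, \dots, \alpha_r \in \Omega$ and an embedding
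$$V_\lambda \subset V_{\alpha_1} \otimes_E \dots \otimes_E V_{\alpha_r}.$$
By Lemma~\ref{typelemma} we may choose effective polarizable Hodge structures $N_j$ of type $\alpha_j$ and weight one. They induce on $V_\lambda$ a Hodge structure $N$ of type $\lambda$ and weight $r$. For every $g$, $N^g$ is a substructure of $N_1^g \otimes_E \dots \otimes_E N_r^g$, which is a direct summand of the tensor product over $\bQ$. Now $N_j^g = H^1(B_j^g,\bQ)$ for a complex torus $B_j^g$, which is an abelian variety when $g=1$. The K\"unneth formula for $\prod_j B_j^g$ gives (1).

Any other structure of type $\lambda$ is $N \otimes_E C$, with $N$ as above and $C$ of type $0$. Its deformations are the structures $N^g \otimes_E C$. For large $c$ the structure $C(-c)$ is effective of positive weight. Being of CM-type, it then embeds in the cohomology of an abelian variety, by Abdulali's theorem \cite[Theorem~3]{AbdulaliCM}. This gives (2).
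\end{proof}

\section{K\"ahler manifolds}

Let $Y$ be a compact connected K\"ahler manifold. We write $\Hg(Y)$ and $\Theta_Y$ for the Hodge group and the operator $\Theta$ of $H^*(Y,\bQ)$. The group $\Hg(Y)$ acts by automorphisms of the graded ring $H^*(Y,\bQ)$, and it fixes all Hodge classes. In particular it fixes the class of every analytic subvariety, and it preserves integration over $Y$.

\begin{lemma}
\label{lift}
Let $N$ be a subquotient of $H^k(Y,\bQ)$ with reductive Hodge group. Let $\fs$ be a semisimple Lie algebra over $\bQ$ acting on $N$, with image the derived algebra of $\Lie \Hg(N)$. Let $x \in \fs_{\bC}$ be such that $\Theta_N - x$ commutes with $\fs$. Then there is a homomorphism $\fs_{\bR} \to \Lie \Hg(Y)_{\bR}$ such that
\begin{enumerate}
\item $\Theta_Y - x$ commutes with the action of $\fs_{\bR}$ on $H^*(Y,\bC)$;
\item for each $j$, the set of isomorphism classes of irreducible $\fs_{\bC}$-modules occurring in $H^j(Y,\bC)$ is stable under $\Aut(\bC)$;
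\item every irreducible constituent of $N_{\bC}$ occurs in $H^k(Y,\bC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar H$ be the quotient of $\Hg(Y)$ by its unipotent radical. It is a reductive group over $\bQ$, which acts on the semisimplification of each $H^j(Y,\bQ)$ and maps onto $\Hg(N)$. There is a semisimple ideal of $\Lie \bar H$ mapping isomorphically onto the derived algebra of $\Lie \Hg(N)$. So we get a homomorphism $\fs \to \Lie \bar H$ over $\bQ$, with this ideal as its image. The centralizer of the ideal maps to the center of $\Lie \Hg(N)$. Hence the component of $\Theta_Y$ in the ideal is the image of $x$.

By Mostow's theorem \cite{Mostow}, the circle $\exp(i\bR\Theta_Y)$ is contained in a Levi subgroup $L$ of $\Hg(Y)_{\bR}$. We use the isomorphism $L \cong \bar H_{\bR}$ to lift our homomorphism to $\Lie L$. Then (1) holds. Since $L$ is reductive, the $L$-module $H^j(Y,\bR)$ is isomorphic to the extension to $\bR$ of the semisimplification of $H^j(Y,\bQ)$. On the latter the action of $\fs$ is defined over $\bQ$, and for $j=k$ it contains $N$. This gives (2) and (3).
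\end{proof}

Let $(a_s)_{s \in \bR}$ be a one-parameter group of linear maps. We say that a nonzero vector $u$ has \emph{exponent} $e \in \bR$ if $a_s u = \exp(es)\, u$ for all $s$.

\begin{proposition}
\label{growth}
Let $Z$ be the identity component of the centralizer of $\Theta_Y$ in $\Hg(Y)(\bR)$.
\begin{enumerate}
\item The group $Z$ preserves the K\"ahler cone of $Y$.
\item Let $(a_s)$ be a one-parameter subgroup of $Z$ which is diagonalizable on $H^*(Y,\bR)$. Let $\omega$ be a K\"ahler class, and let $2\rho$ be the largest exponent of an eigencomponent of $\omega$. Then every exponent occurring in $H^k(Y,\bR)$ is at most $k\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the set of classes $\eta \in H^{1,1}(Y,\bR)$ such that $\int_X \eta^{\dim X} > 0$ for every irreducible analytic subvariety $X \subset Y$. By Demailly and P\u{a}un \cite[Theorem~0.1]{DP}, the K\"ahler cone is one of its connected components. The set is stable under $Z$, and $Z$ is connected. This proves (1).

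For a K\"ahler form in a class $\eta$, let $\|u\|_\eta$ be the $L^2$-norm of the harmonic representative of $u \in H^k(Y,\bR)$. It is at most the $L^2$-norm of any closed form representing $u$. By Weil's formula for the Hodge star operator on the Lefschetz decomposition, $\|u\|_\eta$ can be expressed in terms of the class $\eta$, the cup product, the Hodge decomposition, and integration over $Y$. So it does not depend on the choice of the form in the class $\eta$, and
\begin{equation}
\label{invariance}
\|zu\|_{z\eta} = \|u\|_\eta \qquad \text{for } z \in Z.
\end{equation}

The classes $e^{-2\rho s} a_s \omega$ are bounded for $s \geq 0$. Since the K\"ahler cone is open in $H^{1,1}(Y,\bR)$, there is $\epsilon > 0$ such that $\omega - \epsilon e^{-2\rho s} a_s\omega$ is a K\"ahler class for all $s \geq 0$. By (1), so is $a_{-s}\omega - \epsilon e^{-2\rho s} \omega$. Fix a K\"ahler form $\kappa$ in the class $\omega$. It follows that the class $a_{-s}\omega$ contains a K\"ahler form $\kappa_s$ with
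$$\kappa_s \geq \epsilon e^{-2\rho s} \kappa$$
at every point of $Y$. The total volume of $\kappa_s$ equals that of $\kappa$, because $Z$ preserves the cup product and integration.

Let $u \in H^k(Y,\bR)$, and fix a closed form $\phi$ representing it. The pointwise norms of $\phi$ satisfy $|\phi|^2_{\kappa_s} \leq \epsilon^{-k} e^{2k\rho s} |\phi|^2_{\kappa}$. Using \eqref{invariance}, we get
$$\|a_s u\|_\omega^2 = \|u\|_{a_{-s}\omega}^2 \leq \epsilon^{-k} e^{2k\rho s} \cdot \max_Y |\phi|^2_{\kappa} \cdot \operatorname{vol}(Y,\kappa)$$
for all $s \geq 0$. This proves (2).
\end{proof}

\begin{theorem}
\label{bound}
Let $N$ be a Hodge structure of type $\lambda$ and weight $k$, and let $g \in G(\bC)$ be general. If $N^g$ is of K\"ahler origin, then $\lambda \in kP$.
\end{theorem}

\begin{proof}
Let $N^g$ be a subquotient of $H^k(Y,\bQ)$. By Lemma~\ref{general} we may apply Lemma~\ref{lift} with $\fs = \fg'$ and $x = \mu^g$. Since $G(\bC)$ is simply connected, we obtain a homomorphism of real Lie groups $G(\bC) \to \Hg(Y)(\bR)$.

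For $\alpha, \beta \in \Lambda^+$, let $V(\alpha,\beta)$ be the irreducible module for $\fg'_{\bC} = \fg_{\bC} \times \fg_{\bC}$ with highest weight $(\alpha,\beta)$. An automorphism $\sigma$ of $\bC$ carries it to $V(\sigma\alpha,\sigma\beta)$ or $V(\sigma\beta,\sigma\alpha)$, according as $\sigma$ is trivial on $K$ or not. The summand of $N^g_{\bC}$ belonging to the given embedding of $E$ is $V(\lambda,0)$. So $V(\lambda,0)$ occurs in $H^k(Y,\bC)$.

We first show that
\begin{equation}
\label{hermitian}
\text{if $V(\alpha,\alpha^*)$ occurs in $H^2(Y,\bC)$, then $\alpha \in \Omega$.}
\end{equation}
The eigenvalues of $\mu^g$ on $V(\alpha,\beta)$ span an interval of length $d(\alpha)+d(\beta)$. On an isotypic component $V(\alpha,\beta) \otimes R$ of $H^2(Y,\bC)$, the operator $\Theta_Y$ has the form $\mu^g \otimes 1 + 1 \otimes \Theta'$, by Lemma~\ref{lift}(1). Its eigenvalues lie in $[-1,1]$. Therefore $d(\alpha)+d(\beta) \leq 2$ for every constituent of $H^2(Y,\bC)$. By Lemma~\ref{lift}(2) we may apply this to all the conjugates of $V(\alpha,\alpha^*)$. Since $d(\sigma\alpha^*) = d(\sigma\alpha)$, we get $d(\sigma\alpha) \leq 1$ for all $\sigma$, which is \eqref{hermitian}.

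Let $D = gT(\bC)g^{-1}$, and let $D_c$ be its maximal compact subgroup. We regard the weights of $T$ as characters of $D$. The element $i\mu^g$ is real, and in $\fg'_{\bR} = \Lie G(\bC)$ it is $\Ad(g)(i\mu) \in \Lie D$. Thus $D$ commutes with $\mu^g$. It also commutes with $\Theta_Y - \mu^g$, so it acts through the group $Z$ of Proposition~\ref{growth}. The K\"ahler cone is convex, and by averaging we find a K\"ahler class $\omega$ fixed by $D_c$.

Let $a$ be a strictly dominant element of the real span of the cocharacters of $T$, and put $a_s = g\exp(sa)g^{-1} \in D$. As a representation of $G(\bC)$, $V(\alpha,\beta)$ is the tensor product of the holomorphic representation with highest weight $\alpha$ and the complex conjugate of the holomorphic representation with highest weight $\beta^*$. So $a_s$ is diagonalizable on it, with real exponents. The largest exponent is $\langle \alpha + \beta^*, a \rangle$. Its eigenspace is a line, on which $t \in D$ acts as $\alpha(t)\overline{\beta^*(t)}$. This line is fixed by $D_c$ only if $\beta = \alpha^*$.

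Let $\omega_1$ be the eigencomponent of $\omega$ with the largest exponent, say $2\rho$. It is fixed by $D_c$. By Proposition~\ref{growth}(2) in degree $2$, no larger exponent occurs in $H^2(Y,\bC)$. Decompose $H^2(Y,\bC)$ into irreducible modules, and choose one in which $\omega_1$ has a nonzero component. That component must span the line of largest exponent in the module, and it is fixed by $D_c$. Hence the module is $V(\alpha,\alpha^*)$ for some $\alpha$, and $\rho = \langle \alpha, a \rangle$. By \eqref{hermitian}, $\alpha \in \Omega$.

The exponent $\langle \lambda, a \rangle$ occurs in $V(\lambda,0)$, and so in $H^k(Y,\bR)$. Proposition~\ref{growth}(2) in degree $k$ now gives
\begin{equation}
\label{support}
\langle \lambda, a \rangle \leq k \max_{\nu \in P} \langle \nu, a \rangle .
\end{equation}
By continuity \eqref{support} holds for all dominant $a$. Replacing an arbitrary $a$ by its dominant conjugate under $W$ does not decrease the left side, and does not change the right side. Hence \eqref{support} holds for all $a$, and $\lambda \in kP$.
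\end{proof}

The next theorem says that this bound cannot be improved, and that it is the same as the bound for abelian varieties.

\begin{theorem}
\label{equivalence}
Let $\lambda \in \Lambda^+$, and let $k$ be a positive integer. The following are equivalent.
\begin{enumerate}
\item $\lambda \in kP$.
\item For some $m \geq 1$, some Hodge structure of type $m\lambda$ and weight $mk$ embeds in the cohomology of an abelian variety.
\item For some $m \geq 1$, there is a Hodge structure $N$ of type $m\lambda$ and weight $mk$ such that every $N^g$ embeds in the cohomology of a complex torus.
\item For some $m \geq 1$, there are a Hodge structure $N$ of type $m\lambda$ and weight $mk$, and a general $g$, such that $N^g$ is of K\"ahler origin.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $\lambda/k$ is a convex combination of elements of $W\Omega$ with rational coefficients. So $m\lambda$ is a sum of $mk$ such elements for some $m$, and Lemma~\ref{tori}(1) gives (2) and (3). Condition (3) implies (4) by Lemma~\ref{general}, and (4) implies (1) by Theorem~\ref{bound}.

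Assume (2), and let $B$ be the abelian variety. By Lemma~\ref{typelemma} we may apply Lemma~\ref{lift} with $\fs = \fg$ and $x = \mu$. The eigenvalues of $\Theta_B$ on $H^1(B,\bC)$ are $\pm 1/2$. As in the proof of \eqref{hermitian}, it follows that every highest weight of $\fg_{\bC}$ in $H^1(B,\bC)$ belongs to $\Omega$. All the weights of $H^{mk}(B,\bC) = \bigwedge^{mk} H^1(B,\bC)$ then lie in $mkP$. Since $m\lambda$ is one of them, (1) holds.
\end{proof}

\begin{theorem}
\label{counter}
Suppose that $\lambda \in \Lambda^+$ is a sum of elements of $W\Omega$, and that $\lambda \notin \ell(\lambda)P$. Then there are an effective polarizable Hodge structure $N$ of type $\lambda$ and weight $\ell(\lambda)$, and an integer $c>0$, with the following properties.
\begin{enumerate}
\item $N(-c)$ embeds in the cohomology of an abelian variety.
\item For every $g$, $N^g$ is effective and $N^g(-c)$ embeds in the cohomology of a complex torus.
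\item For general $g$, $N^g$ is not of K\"ahler origin.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{typelemma} provides $N$. Then (1) and (2) follow from Lemma~\ref{tori}(2), and (3) follows from Theorem~\ref{bound}.
\end{proof}

If $\lambda$ lies in some dilate of $P$ but not in $\ell(\lambda)P$, then a positive multiple of $\lambda$ satisfies the hypotheses of this theorem.

\section{Examples}

We now compute $\ell$ and $P$ in several cases. We denote the fundamental weights by $\varpi_j$. The first example contains the counterexample stated in the abstract.

\begin{example}
\label{unitary}
Let $2 \leq p \leq q$ and $n = p+q$. Let $A$ be a very general polarized abelian variety of dimension $n$ with an action of $K$ of signature $(p,q)$, and let $V_0 = H^1(A,\bQ)$. Then $G$ is a special unitary group and $G_K = SL_n$, so we may take $E = K$. The structure $V_0$ is of type $\varpi_1$, and $V_0^g = H^1(A^g,\bQ)$ for a deformation $A^g$ of $A$ as a complex torus. Let $\tau$ be the embedding of $K$ for which the $(1,0)$-part of $V_0^\tau$ has dimension $p$.

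The only conjugates of $\lambda$ are $\lambda$ and $\lambda^*$, so $\ell = d$. We have $d(\varpi_j) = \min(j,n-j,p)$. Hence $\Omega = \{0,\varpi_1,\varpi_{n-1}\}$, and $P$ is the convex hull of the $\pm e_i$, where $e_1, \dots, e_n$ are the weights of the standard representation. For $\lambda = \sum m_j \varpi_j$, put
$$|\lambda| = \sum_j m_j \min(j,n-j).$$
Then $\lambda$ is a sum of $|\lambda|$ of the weights $\pm e_i$. Let $a = (1,\dots,1,-1,\dots,-1)$, with $\lfloor n/2 \rfloor$ entries of each sign and a zero in the middle if $n$ is odd. Then $\langle \lambda, a \rangle = |\lambda|$, while $a$ is at most $1$ on $P$. Thus $\lambda \in kP$ if and only if $k \geq |\lambda|$. Theorem~\ref{counter} therefore applies to $\varpi_{p+1}$ whenever $q \geq p+2$.

Take $(p,q) = (2,4)$. Let $A_0$ be an elliptic curve with CM by $K$, such that $C = H^1(A_0,\bQ)$ has $C^\tau$ of type $(1,0)$. Let $X = A^g \times A_0$, a torus of dimension $7$, and let
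$$M = \Big( {\bigwedge}^3_K V_0^g \Big) \otimes_K C \subset H^4(X,\bQ).$$
The Hodge types of $M^\tau$ are $(3,1)$, $(2,2)$, $(1,3)$, with multiplicities $4$, $12$, $4$. So $M(1)$ is effective of weight $2$, with Hodge numbers $(8,24,8)$. But $|\varpi_3| = 3$. For general $g$, $M(1)$ is therefore not a subquotient of the cohomology of any compact K\"ahler manifold.

With $(p,q) = (2,2r-2)$ and $r \geq 3$, the same construction gives an effective structure
$$\Big( {\bigwedge}^r_K V_0^g \otimes_K C^{\otimes (r-2)} \Big)(r-2)$$
of weight $2$. Its twist by $2-r$ occurs in a torus. For general $g$, its twist by $-c$ is not of K\"ahler origin as long as $2+2c < r$. So the K\"ahler statement cannot be repaired by giving up a bounded number of Tate twists.
\end{example}

\begin{example}
When $q = p+2$ in Example~\ref{unitary}, the answer is exact, with no passage to multiples of $\lambda$. Let $N$ be of type $\lambda$ and weight $k>0$, and let $g$ be general. Then $N^g$ is of K\"ahler origin if and only if $N$ is effective and $k \geq |\lambda|$, and in that case $N^g$ embeds in the cohomology of a torus.

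We have seen that the conditions are necessary. For the converse, observe that $N$ is determined by $\lambda$, $k$, and the least first index $b$ of a Hodge type in $N^\tau$. It is effective exactly when $0 \leq b \leq k - d(\lambda)$. Let $V_0'$ be the dual of $V_0$, twisted to have weight one. For $j \leq p$, the $j$-th exterior powers of $V_0$ and $V_0'$ over $K$ have types $\varpi_j$ and $\varpi_{n-j}$, and both have $b=0$. The two $(p+1)$-st exterior powers both have type $\varpi_{p+1}$, with $b=0$ and $b=1$ respectively.

Take the component of highest weight $\lambda$ in a tensor product of these exterior powers, and tensor it with $k-|\lambda|$ effective structures of type $0$ and weight one. Each of the latter may be chosen with $b=0$ or $b=1$. The values of $b$ add, so we reach every value from $0$ to $m_{p+1} + k - |\lambda| = k - d(\lambda)$. All the factors, and all their deformations, occur in tori.
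\end{example}

\begin{example}
Let $m \geq 6$ be even. Let $A$ be a very general polarized abelian variety of dimension $2m$ with multiplication by a definite quaternion algebra over $\bQ$, and let $V_0 = H^1(A,\bQ)$. Then $G$ is of type $D_m$. Assume that the associated skew-hermitian form has square discriminant, so that $\Aut(\bC)$ acts trivially on $\Lambda^+$.

In the usual coordinates $\mu = (\frac12,\dots,\frac12)$, and $\ell(\lambda) = \lambda_1 + \dots + \lambda_m$. The half-spin weights have levels $m/2$ and $m/2 - 1$. So $\Omega = \{0,\varpi_1\}$, and $P$ is the convex hull of the $\pm e_i$. The weight $\lambda = (1,\dots,1,-1)$ has level $m-2$, but it lies in $kP$ only for $k \geq m$.

It is the highest weight of a Hodge substructure $M \subset H^m(A,\bQ)$ such that $M(1)$ is effective. Structures of this kind are the test cases of \cite{AbdulaliIII}. The structure of type $\lambda$ and weight $m-2$ with all $c_\tau = 0$ is a direct sum of copies of an irreducible constituent of $M(1)$. By Theorem~\ref{bound}, it has arbitrarily small deformations which are not of K\"ahler origin.
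\end{example}

\begin{example}
The obstruction also appears for groups with only factors of type $A_1$. Let $F$ be a totally real cubic field, and let $Q$ be a quaternion algebra over $F$ which is split at exactly two real places. Take $G = R_{F/\bQ} SL_1(Q)$, and let $V_0$ be the adjoint Hodge structure at a very general point of the corresponding Shimura surface.

A dominant weight is a triple $(\lambda_1,\lambda_2,\lambda_3)$ of nonnegative integers, and its level is $\max_{i \neq j} (\lambda_i + \lambda_j)$. So $P$ is the octahedron $|x_1|+|x_2|+|x_3| \leq 1$. The weight $(1,1,1)$ has level $2$ and does not lie in $2P$. Theorem~\ref{counter} gives another counterexample of weight $2$.
\end{example}

\begin{example}
Let $V_0$ be the primitive part of $H^2$ of a very general surface of degree at least $5$ in $\mathbb P^3$. Then $G$ is a spin group, and every fundamental weight has level at least $2$. So $P = \{0\}$. The structure $N = V_0 \otimes_{\bQ} E$ is geometric, and yet for general $g$ no Tate twist of $N^g$ is of K\"ahler origin.

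Thus a Hodge structure can be geometric although its general deformations are not of K\"ahler origin. The general Hodge conjecture predicts that the structures $N$ of Theorem~\ref{counter} behave in this way. If so, the K\"ahler deformations of the varieties which realize them cannot follow the general deformations of the abelian varieties from which they came.
\end{example}

\end{document}
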